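\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Exact thresholds for discrepancies of perfect matchings in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu, Ma and Xie, and independently H\`an et al., found the asymptotic minimum vertex degree that forces a perfect matching with linear discrepancy in an $r$-edge-colored $k$-uniform hypergraph. We prove an exact version, in which both the degree and the discrepancy are best possible. For all $k\ge3$, $r\ge2$ and $1\le\ell\le k-1$, all large $n$ divisible by $k$, and every $s$ in an interval of linear length starting at $n/(rk)$, we determine the minimum $\ell$-degree that forces a perfect matching with more than $s$ edges of one color. This also answers a question of Lu, Ma and Xie on codegrees. For $\ell\le k-2$ we obtain the exact answer for all $s\le n/(r+C)$, where $C$ depends only on $k$. For many colors, this is almost the whole range of the problem.
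\end{abstract}

\section{Introduction}
A \emph{$k$-graph} $H$ is a family of $k$-subsets, called \emph{edges}, of a vertex set $V(H)$. The \emph{degree} $d_H(L)$ of a set $L$ is the number of edges containing it, and $\delta_\ell(H)$ is the least degree of an $\ell$-set. If $H$ has $n$ vertices, dividing these numbers by $\binom{n-\ell}{k-\ell}$ gives the \emph{relative} degrees. A \emph{matching} is a family of disjoint edges, and it is \emph{perfect} if its union is $V(H)$. The largest size of a matching is $\nu(H)$. Throughout, $k\ge3$ and $1\le\ell\le k-1$. When discussing perfect matchings we assume $k\mid n$ and write $N=n/k$.

\subsection{Background}
Let $m_\ell(k,n)$ be the least integer such that $\delta_\ell(H)\ge m_\ell(k,n)$ forces a perfect matching in an $n$-vertex $k$-graph $H$. Put
\[
\Psi(n,t)=\binom{n-\ell}{k-\ell}-\binom{n-t-\ell}{k-\ell},\qquad
\rho=1-\Big(1-\frac1k\Big)^{k-\ell},\qquad f=\max\Big\{\frac12,\rho\Big\}.
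\]
Note that $\rho\ne1/2$, and that $\rho>1/2$ when $\ell=1$. Han, Lu, Wang and Yuan \cite{HLWY} recently determined $m_\ell(k,n)$ for large $n$, using the solution of Feige's conjecture and results of Cao, Liu and Zhang \cite{CLZ} and Treglown and Zhao \cite{TZ}. In particular,
\begin{equation}\label{eq:dirac}
m_\ell(k,n)=(f+o(1))\binom{n}{k-\ell},\quad\text{and}\quad m_\ell(k,n)=\Psi(n,N-1)+1\ \text{ if }\rho>\tfrac12 .
\end{equation}

If the edges have $r$ colors, every perfect matching has at least $N/r$ edges of some color. The discrepancy problem asks for degree conditions that guarantee more. For graphs, the threshold for a linear surplus was found in \cite{BCJP,FHLT,GKM}, and Behague, Chakraborti and Le\'on \cite{BCL} determined asymptotically how the surplus in a Hamilton cycle depends on the degree. For hypergraphs and $\ell\ge2$, Balogh, Treglown and Z\'arate-Guer\'en \cite{BTZ} proved that relative minimum $\ell$-degree $f+\eta$ gives a linear surplus. The case $\ell=k-1$ is also due to Gishboliner, Glock and Sgueglia \cite{GGS}.

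The case $\ell=1$ was settled by Lu, Ma and Xie \cite{LMX} and by H\`an, Lang, Marciano, Pavez-Sign\'e, Sanhueza-Matamala, Treglown and Z\'arate-Guer\'en \cite{HLM}. The main theorem of \cite{LMX} says that relative minimum vertex degree above $\max\{f,g_r(k)\}+\eta$ gives a perfect matching with $(1+\gamma\eta)N/r$ edges of one color, for a small $\gamma=\gamma(k,r)>0$. Here, by \cite{HLM},
\[
g_2(3)=\frac34,\qquad g_2(4)=\frac{175}{256},\qquad g_r(k)=\Big(1-\frac{r-1}{rk}\Big)^{k-1}\ \text{ otherwise}.
\]
Analogous asymptotic results for Hamilton cycles appear in \cite{BCHM,Sun}.

These hypergraph results locate the degree threshold up to $o(n^{k-\ell})$, and they do not give the optimal surplus. Lu, Ma and Xie \cite[Section 6]{LMX} asked whether, for $r=2$ and $k\ge5$, codegree $m_{k-1}(k,n)+C$ already forces a linear surplus for some constant $C$. We consider a problem that contains all of these questions. Let $D^\ell_{k,r}(n,s)$ be the largest minimum $\ell$-degree of an $r$-edge-colored $n$-vertex $k$-graph that has no perfect matching with more than $s$ edges of one color.

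\begin{prob}\label{prob}
Determine $D^\ell_{k,r}(n,s)$.
\end{prob}

For $s<N/r$ the answer is plainly $m_\ell(k,n)-1$.

\subsection{Our results}
We begin with the lower bounds. If $A$ is an $a$-subset of an $n$-set, then the number of $k$-sets that contain a given $\ell$-subset of $A$ and have at most $j$ vertices in $A$ is
\[
\Phi_j(a)=\sum_{i=0}^{j-\ell}\binom{a-\ell}{i}\binom{n-a}{k-\ell-i}.
\]

\begin{defn}\label{def:exc}
The triple $(k,\ell,r)$ is \emph{exceptional} in the following cases, the first two of which also specify an integer $j$.
\begin{itemize}
\item[(E1)] $\ell=j=1$, and either $r=2$ and $5\le k\le16$, or $(k,r)\in\{(3,3),(3,4),(4,3)\}$.
\item[(E2)] $r=2$ and $(k,\ell,j)\in\{(3,1,2),(4,1,2),(3,2,2),(5,2,3)\}$.
\item[(E3)] $r=2$, $k=4$ and $\ell\in\{2,3\}$.
\end{itemize}
Set
\[
\Delta(n,s)=\begin{cases}
\Phi_j(jN-s)&\text{in cases (E1) and (E2)},\\[2pt]
\binom{n-\ell}{4-\ell}-(3N-2s-2)^{4-\ell}&\text{in case (E3)},\\[2pt]
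\Psi(n,rs)&\text{otherwise}.
\end{cases}
\]
\end{defn}

\begin{prop}\label{prop:lower}
If $n\ge rs+k$, then $D^\ell_{k,r}(n,s)\ge\max\{m_\ell(k,n)-1,\Psi(n,rs)\}$. If $\varepsilon=\varepsilon(k,r)>0$ is small, $n$ is large and $N/r\le s\le N/r+\varepsilon n$, then $D^\ell_{k,r}(n,s)\ge\Delta(n,s)$.
\end{prop}

\begin{proof}
The bound $m_\ell(k,n)-1$ is immediate. Next take disjoint $s$-sets $A_1,\dots,A_r$ and all $k$-sets that meet their union, and color an edge by the least $i$ for which it meets $A_i$. The minimum $\ell$-degree is $\Psi(n,rs)$, and no monochromatic matching has more than $s$ edges. It remains to treat the exceptional cases.

\emph{Case (E1).} Split a set $A$ of size $N-s$ into $r-1$ parts of size at most $s$. Take all $k$-sets with at most one vertex in $A$. An edge has color $i$ if it meets the $i$th part, and color $r$ if it misses $A$. A perfect matching has exactly $s$ edges of color $r$ and at most $s$ of any other color. The minimum degree is attained in $A$.

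\emph{Case (E2), $k=4$.} Let $|A|=2N-s$. The $4$-sets with one vertex in $A$ are blue edges, and those with two are red edges. A perfect matching has $s$ blue and $N-s\le s$ red edges. The relative degrees are close to $350/512$ in $A$ and to $360/512$ outside, so the minimum degree is $\Phi_2(|A|)$.

\emph{Case (E2), $k=2j-1$.} Take disjoint sets $A,B$ of size $jN-s\le n/2$, and all $k$-sets with at most $j$ vertices in each of them. An edge is red if it has $j$ vertices in $A$, and blue otherwise. A perfect matching needs at least $N-s$ red edges to cover $A$, and at least $N-s$ blue edges to cover $B$. Since $k-\ell\le j$, the $\ell$-subsets of $A$ and of $B$ have degree $\Phi_j(jN-s)$. The other $\ell$-sets have larger degree: their relative degree is $1$ if $k=3$, and at least $3/4-o(1)$ if $k=5$.

\emph{Case (E3).} Take disjoint sets $A,B$ of size $q=3N-2s-1$. The edges are all $4$-sets except those inside $A\cup B$ that meet $A$ in an even number of vertices. Every edge has at most three vertices in each of $A,B$, and at most one vertex in one of them. Color it red if it has at most one vertex in $B$, and blue otherwise. A perfect matching with $x$ edges of either color satisfies $q\le x+3(N-x)$, so $x\le s$. The largest number of non-edges through an $\ell$-set is $(q-1)^{4-\ell}$.
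\end{proof}

The first construction is the usual colored space barrier; compare \cite{BCL,BCHM,Sun}. The next two are constructions from \cite{LMX,HLM} with different part sizes. The last two modify a construction of \cite{BTZ} and the parity barrier by adding vertices outside $A\cup B$, which can play the role of either part.

Our main theorem shows that these bounds are exact for vertex degrees.

\begin{thm}\label{thm:main}
For all $k\ge3$ and $r\ge2$ there is $\varepsilon>0$ such that the following holds for every sufficiently large $n=kN$ and every integer $s$ with $N/r\le s\le N/r+\varepsilon n$:
\[
D^1_{k,r}(n,s)=\begin{cases}
\binom{n-2N+s}{k-1}+(2N-s-1)\binom{n-2N+s}{k-2}&\text{if $r=2$ and $k\in\{3,4\}$},\\[4pt]
\binom{n-N+s}{k-1}&\text{in case (E1)},\\[4pt]
\binom{n-1}{k-1}-\binom{n-rs-1}{k-1}&\text{otherwise}.
\end{cases}
\]
\end{thm}

Taking $s=\lceil(1+\gamma\eta)N/r\rceil$ with $\gamma$ small recovers the main theorem of \cite{LMX}. Theorem~\ref{thm:main} removes its error term, and it gives the optimal number of edges of one color at every degree in an interval of length $\Omega(n^{k-1})$. The same is possible for all other degrees.

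\begin{thm}\label{thm:ell}
For all $k\ge3$, $r\ge2$ and $2\le\ell\le k-1$ there is $\varepsilon>0$ such that, for every sufficiently large $n=kN$ and every integer $s$ with $N/r\le s\le N/r+\varepsilon n$,
\[
D^\ell_{k,r}(n,s)=\max\{m_\ell(k,n)-1,\ \Delta(n,s)\}.
\]
\end{thm}

If $\rho<1/2$ and $(k,\ell,r)$ is not exceptional, then the maximum is $m_\ell(k,n)-1$ for small $\varepsilon$. Thus the exact existence threshold already forces a linear surplus. In particular, the question of Lu, Ma and Xie has a positive answer with $C=0$, and for any number of colors.

When there are many colors, we can go far beyond the neighborhood of the threshold.

\begin{thm}\label{thm:many}
For every $k\ge3$ there is $C$ such that, whenever $1\le\ell\le k-2$, $r\ge2$, $s\ge1$, $k\mid n$ and $n\ge(r+C)s$,
\[
D^\ell_{k,r}(n,s)=\max\{m_\ell(k,n)-1,\ \Psi(n,rs)\}.
\]
\end{thm}

Here $r$ may grow with $n$. The range is best possible apart from the value of $C$. Indeed, if $n\le(r+k-1)s+k-1$, then the complete $k$-graph has an $r$-coloring with no monochromatic matching of size $s+1$; see \cite{AFL}.

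Our proofs use switchers, as in \cite{BTZ,LMX,HLM}, together with stability results for uncolored matchings. These reduce the problem to three approximate structures, and most of the work is an exact analysis of each. Section~2 collects the tools, and Section~3 determines the structure of a counterexample. Theorems~\ref{thm:main} and~\ref{thm:ell} are proved in Section~4, and Theorem~\ref{thm:many} in Section~5. Section~6 describes what remains open.

\section{Preliminaries}
We argue along sequences of hypergraphs with $n\to\infty$ and $k,\ell$ fixed, passing to subsequences without comment. Estimates are uniform over the vertices and sets to which they are applied. A vertex set or a matching is \emph{small} if its size is $o(n)$, and \emph{almost all} means all but an $o(1)$ proportion. We write $vT$ for $\{v\}\cup T$, and $N_H(v)$ for the family of $(k-1)$-sets $T$ with $vT\in H$. Given a partition $V(H)=A\cup B$, the \emph{type} of a $k$-set $e$ is $|e\cap A|$.

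Two simple facts will be used repeatedly. By averaging, a lower bound on the relative minimum $\ell$-degree also holds for smaller $\ell$. And if each vertex of a small set lies in $\Omega(n^{k-1})$ edges of some family, then any small matching can be extended greedily by such edges to a small matching that covers the set.

\subsection{Stability}
We need the following known results. Part (a) is the non-extremal theorem of \cite[Section 5]{HLWY}, and (b) is the absorbing theorem of \cite{TZ}. Part (c) is the fractional threshold \cite[Theorem 1.2]{HLWY} combined with the passage from fractional to integer matchings in \cite{AFH,KOT}.

\begin{thm}\label{thm:known}
For every $\eta>0$ there are $0<\alpha,\xi<\eta$ such that the following hold for every $k$-graph $H$ on $n$ vertices, where $n$ is large and divisible by $k$.
\begin{itemize}
\item[(a)] If $\rho>1/2$, the relative minimum $\ell$-degree is at least $\rho-\alpha$, and $H$ has no perfect matching, then some $(1-1/k)n$ vertices span at most $\eta\binom nk$ edges.
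\item[(b)] Suppose that the relative minimum vertex degree is at least $1/2-\alpha$. Then either $H$ differs in at most $\eta n^k$ sets from the family of all sets of even type, or of all sets of odd type, for some partition with $|A|=\lfloor n/2\rfloor$; or $H$ has a matching $M$ on at most $\xi n$ vertices such that $H[V(M)\cup U]$ has a perfect matching for every $U\subseteq V(H)\setminus V(M)$ with $|U|\le\xi^2n$ and $k\mid|U|$.
\item[(c)] If the relative minimum $\ell$-degree is at least $\rho+\eta$, then some matching misses at most $\eta n$ vertices.
\end{itemize}
\end{thm}

\begin{defn}
We call $H$ \emph{space-like} if $\rho>1/2$ and, for some partition with $|A|=N$, it contains almost all sets of types $1$ and $2$. In this case put $I=\{1\}$. We call $H$ \emph{parity-like} if $\rho<1/2$ and, for some partition with $|A|=n/2+o(n)$, it contains almost all sets with type in $I$, where $I$ consists of all even or all odd integers in $[0,k]$. In both cases, a \emph{core} is a subgraph of $H$ consisting of almost all sets with type in $I$.
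\end{defn}

\begin{lem}\label{lem:stab}
If $\delta_\ell(H)\ge m_\ell(k,n)$ and some small matching of $H$ does not extend to a perfect matching, then $H$ is space-like or parity-like.
\end{lem}

\begin{proof}
Deleting the vertices of this matching leaves a $k$-graph $H'$ with no perfect matching and with relative minimum $\ell$-degree at least $f-o(1)$.

Suppose that $\rho>1/2$, so that $k-\ell\ge2$. Applying (a) to $H'$ and adding $o(n)$ vertices, we get a set $B$ of size $n-N$ that spans $o(n^k)$ edges of $H$. Only $(\rho+o(1))\binom n{k-\ell}$ of the $k$-sets through an $\ell$-subset of $B$ leave $B$. Summing the degrees of these $\ell$-subsets shows that $H$ contains almost all sets of types $1,\dots,k-\ell$.

Suppose that $\rho<1/2$, and apply (b) to $H'$ with any sufficiently small fixed $\eta$. If the matching $M$ existed, then (c), applied to $H'-V(M)$ with $\xi^2$ in place of $\eta$, would lead to a perfect matching of $H'$. So the first alternative holds for every small $\eta$, and $H$ is parity-like.
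\end{proof}

\subsection{Small matchings}
The next two lemmas use the classical method of removing vertices of large degree. The case $r=1$ of the second is, apart from the constant, a degree theorem of Bollob\'as--Daykin--Erd\H{o}s type \cite{BDE}.

\begin{lem}\label{lem:heavy}
Let $F$ be an $n$-vertex $k$-graph with $\nu(F)\le t\le\tau$, and let $X$ be the set of vertices of degree greater than $k\tau n^{k-2}$. Then
\[
|X|\le t\quad\text{and}\quad |F-X|\le k^2\tau(t-|X|)n^{k-2}.
\]
In particular, if $\tau=o(n)$, then every family of $\Omega(n^\ell)$ sets of size $\ell$ has a member $L$ with $d_{F-X}(L)\le(t-|X|)\cdot o(n^{k-\ell-1})$.
\end{lem}

\begin{proof}
Suppose that $|X|+\nu(F-X)>t$. Choose $t+1$ disjoint objects, each a vertex of $X$ or an edge of $F-X$. Replace each chosen vertex in turn by an edge through it that avoids the other $t$ objects. This is possible because these objects have at most $kt$ vertices, and it contradicts $\nu(F)\le t$.

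Hence a maximum matching of $F-X$ has at most $k(t-|X|)$ vertices. They meet every edge of $F-X$, and each has degree at most $k\tau n^{k-2}$. The last assertion follows by averaging.
\end{proof}

\begin{lem}\label{lem:mono}
Let $r\ge1$, $s\ge0$ and $n\ge rs+k^4(s+1)$. Every $r$-edge-colored $n$-vertex $k$-graph $F$ with $\delta_\ell(F)>\Psi(n,rs)$ has a monochromatic matching of size $s+1$.
\end{lem}

\begin{proof}
Suppose not. Let $F_1,\dots,F_r$ be the color classes and put $b=n-rs$. Choose a minimal set $U$ with $\sum_i\nu(F_i[U])\le|U|-b$; the whole vertex set has this property. Put $x=|U|\ge b$. By minimality, for every $i$ each vertex of $U$ is missed by some maximum matching of $F_i[U]$. Its degree in $F_i[U]$ is therefore at most $ks\binom{x-2}{k-2}$. The vertices of a maximum matching meet all edges of its color, so
\[
|F[U]|\le k^2s(x-b)\binom{x-2}{k-2}.
\]
On the other hand, every $\ell$-set lies in fewer than $\binom{b-\ell}{k-\ell}\le\frac bx\binom{x-\ell}{k-\ell}$ non-edges. Thus
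\[
|F[U]|>\frac{x-b}{x}\binom xk=\frac{x-1}{k(k-1)}(x-b)\binom{x-2}{k-2}.
\]
The two bounds are incompatible, since $x-1\ge k^4s$.
\end{proof}

\subsection{Completing a matching}
In this subsection $H$ is space-like or parity-like, $\delta_\ell(H)\ge m_\ell(k,n)$, and $G$ is any core of $H$.

\begin{lem}\label{lem:complete}
There is a small set $Z$ with the following properties. Every vertex outside $Z$ lies in $o(n^{k-1})$ sets that have type in $I$ and are not in $G$. If $U\subseteq V(H)\setminus Z$, and integers $x_i=\Omega(n)$, $i\in I$, satisfy $k\sum x_i=|U|$ and $\sum ix_i=|U\cap A|$, then $G[U]$ has a perfect matching with $x_i$ edges of each type $i$.
\end{lem}

\begin{proof}
Suppose that $G$ lacks $\xi n^k$ sets with type in $I$, where $\xi=o(1)$. Let $Z$ consist of the vertices in more than $\sqrt\xi\,n^{k-1}$ of them. Partition $U$ so that each $i\in I$ receives $i$ subsets of $A$ and $k-i$ subsets of $B$, all of size $x_i$. In the $k$-partite subgraph of $G$ on these subsets, every degree is $(1-o(1))x_i^{k-1}$. Daykin and H\"aggkvist \cite{DH} proved that a $k$-partite $k$-graph with parts of size $x$ and all degrees greater than $(1-1/k)x^{k-1}$ has a perfect matching. Apply this for each $i$.
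\end{proof}

\begin{lem}\label{lem:extend}
There is a small matching $M_0$ of $H$ such that $G-V(M_0\cup M_1)$ has a perfect matching for every small matching $M_1$ of $G-V(M_0)$. If $H$ is parity-like, and fixed positive reals $y_i$, $i\in I$, satisfy
\begin{equation}\label{eq:y}
\sum y_i=1\quad\text{and}\quad\sum iy_i=k/2,
\end{equation}
then this perfect matching can be chosen with $y_iN+o(n)$ edges of each type $i$.
\end{lem}

\begin{proof}
Take $Z$ from Lemma~\ref{lem:complete} and a perfect matching $M$ of $H$. Start with the set $M_0$ of edges of $M$ that meet $Z$. Once $M_0$ has been adjusted as below, write $U=V(H)\setminus V(M_0\cup M_1)$.

If $H$ is space-like, then $\sum_{e\in M}(|e\cap A|-1)=0$. We make the corresponding sum over $M_0$ zero. If it is positive, add edges of type $0$ from $M$; there are enough of them. If it is negative, add edges of type $2$ from $H$ greedily. Now $|U\cap A|=|U|/k$, and Lemma~\ref{lem:complete} applies.

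If $H$ is parity-like, then \eqref{eq:y} has a positive solution, because $\min I\le1<k/2<k-1\le\max I$. By adding at most one edge of $M$ to $M_0$, we ensure that $M\setminus M_0$ has an even number of edges with type outside $I$. Then $|U\cap A|\equiv i|U|/k\pmod2$ for $i\in I$. Choose integers $x_i=y_iN+o(n)$ with sum $|U|/k$. The difference $\sum ix_i-|U\cap A|$ is even and is $o(n)$, so it can be made zero by moving $o(n)$ units between some $x_i$ and $x_{i+2}$. Now apply Lemma~\ref{lem:complete}.
\end{proof}

\begin{lem}\label{lem:spaceext}
Let $H$ be space-like, take $Z$ from Lemma~\ref{lem:complete}, and put $A'=A\setminus Z$.
\begin{itemize}
\item[(a)] If $\delta_\ell(H)>\Psi(n,t)$ and $N\le t\le N+o(n)$, then $H-A'$ has a matching of size $t+1-|A'|$.
\item[(b)] Let $R\subseteq A'$ have size $\Omega(n)$. Every small matching $M$ with $|A'\setminus V(M)|\ge N-|M|$ extends to a perfect matching of $H$ that covers $A'\setminus(R\cup V(M))$ by edges of $G$.
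\end{itemize}
\end{lem}

\begin{proof}
Counting non-edges gives $\delta_\ell(H-A')>\Psi(n-|A'|,t-|A'|)$. So (a) follows from Lemma~\ref{lem:mono} with one color.

For (b), take $z\in Z$ together with any $\ell-1$ other vertices of $B$. This $\ell$-set lies in at most $(1-\rho+o(1))\binom n{k-\ell}$ non-edges. There are $(1-\rho+o(1))\binom n{k-\ell}$ subsets of $B$ of size $k-\ell$, and $\Omega(n^{k-\ell})$ further $(k-\ell)$-sets have one vertex in $R$ and the rest in $B$. So $z$ lies in $\Omega(n^{k-1})$ edges that avoid $A'\setminus R$ and have at most one vertex in $R$.

Extend $M$ by such edges until it covers $Z$. The difference $|A'\setminus V(M)|-(N-|M|)$ remains nonnegative and is $o(n)$. Reduce it to zero by adding edges of type $2$ whose two vertices in $A$ lie in $R$. Then apply Lemma~\ref{lem:complete} to the uncovered vertices.
\end{proof}

\section{The structure of a counterexample}
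In this section and the next, $r$ is fixed and $H$ is a sequence of $r$-edge-colored $k$-graphs such that
\begin{equation}\label{eq:setup}
\begin{gathered}
N/r\le s\le N/r+o(n),\qquad \delta_\ell(H)>\max\{m_\ell(k,n)-1,\Delta(n,s)\},\\
\text{and no perfect matching of $H$ has more than $s$ edges of one color.}
\end{gathered}
\end{equation}
Thus $H$ has a perfect matching. In every perfect matching, the number of edges of each color lies in $[N-(r-1)s,s]$, and so it is $N/r+o(n)$.

\subsection{Switchers}
Put $K=4k^2$. A \emph{switcher} is a pair of matchings that have the same vertex set, of size at most $K$, and different numbers of edges of some color. The following argument is from \cite{BTZ,LMX,HLM}.

\begin{lem}\label{lem:switch}
Let $G\subseteq H$, and suppose that every small matching of $G$ extends to a perfect matching of $H$. Then $G-V(M)$ is switcher-free for some small matching $M$ of $G$.
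\end{lem}

\begin{proof}
Suppose that $G$ has $r(rs-N+1)$ disjoint switchers. Their union is covered by a small matching, so the rest of $H$ has a perfect matching. At least $rs-N+1$ of the switchers affect the same color. We obtain two perfect matchings whose counts in this color differ by more than $rs-N$, which is impossible. Now take a maximal family of disjoint switchers, and let $M$ contain one matching from each.
\end{proof}

Let $G$ be switcher-free, and let $\chi$ be the indicator function of one color. Call two vertices $u,v$ \emph{linked} if $|N_G(u)\cap N_G(v)|>Kn^{k-2}$. They then have a common neighbor that avoids any given $K$ vertices. For linked $u,v$, the number
\[
\partial(u,v)=\chi(uT)-\chi(vT)
\]
does not depend on $T\in N_G(u)\cap N_G(v)$. For disjoint $T,T'$, this follows by comparing $\{uT,vT'\}$ with $\{vT,uT'\}$. In general, compare both $T$ and $T'$ with a common neighbor disjoint from them.

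\begin{lem}\label{lem:colors}
If $H$ is space-like, it has a core in which the color of an edge depends only on its vertex in $A$. If $H$ is parity-like, it has a core in which the color of an edge depends only on its type.
\end{lem}

\begin{proof}
Lemmas~\ref{lem:extend} and~\ref{lem:switch} give a switcher-free core $G$. Choose $i\in I$ with $i\le k-2$. Almost all pairs in $B$ are linked. Suppose that, for some color, $\partial(u,v)=1$ for $\Omega(n^2)$ ordered pairs in $B$. Then there are $\Omega(n^{k+2})$ ways to choose two such pairs $(u,v),(u',v')$ and a $(k-2)$-set $S$ with $|S\cap A|=i$, all disjoint. For almost all choices, $uu'S$, $vu'S$ and $vv'S$ are edges of $G$. This gives $\chi(uu'S)-\chi(vv'S)=2$, which is absurd. So for almost all pairs in $B$, we have $\partial=0$ for every color.

Now take a random set of a given type in $I$, and replace its vertices in $B$ one at a time by random vertices of $B$. With probability $1-o(1)$, all sets that occur are edges of $G$ of the same color. In the space-like case, we may therefore keep at each vertex of $A$ only the edges of its most frequent color, and what remains is a core.

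In the parity-like case, $I$ also contains a type that is at least $2$, so the same argument applies to $A$. Two independent random sets of a given type in $I$ then have the same color with probability $1-o(1)$. Keep the most frequent color of each type.
\end{proof}

For vertex degrees we also use the known description of switcher-free hypergraphs. A \emph{pattern} is a pair $(\mathbf a,\sigma)$, where $\mathbf a\in\mathbb Z_{\ge0}^r$, $\sigma=\pm1$, $\sum a_i+\sigma=k$ and all $a_i+\sigma\ge0$. A colored $k$-graph \emph{follows} the pattern if it has a vertex partition $V_1,\dots,V_r$ in which every edge of color $i$ has $a_i+\sigma$ vertices in $V_i$ and $a_h$ vertices in $V_h$ for $h\ne i$. The \emph{value} of the pattern is the limiting relative minimum vertex degree when $|V_i|=(a_i+\sigma/r)N$ and all permitted edges are present.

\begin{lem}\label{lem:pattern}
Let $\ell=1$.
\begin{itemize}
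\item[(a)] A switcher-free $k$-graph that uses all $r$ colors and has relative minimum vertex degree $1/2+\Omega(1)$ follows a pattern.
\item[(b)] The largest value of a pattern is $g_r(k)$. We have $g_r(k)>\rho$ if $(k,1,r)$ is exceptional, and $g_r(k)<\rho$ otherwise.
\item[(c)] Let $(k,1,r)$ be exceptional, with $j$ as in Definition~\ref{def:exc}. Every pattern of value $g_r(k)$ has a union $A$ of parts such that the edges of one color have type $j-1$ and all other edges have type $j$.
\end{itemize}
\end{lem}

Part (a) is \cite[Lemma 9]{LMX} and \cite[Lemma 2.1]{HLM}. The maximum in (b) is found in \cite[Lemmas 1.5 and 1.6]{HLM}, and the comparison with $\rho$ is made in \cite[Section 5 and Appendix B]{LMX}. Part (c) is a short calculation, given in the appendix.

In the exceptional cases, $\Delta(n,s)/\binom n{k-\ell}$ tends to $g_r(k)>\rho$ if $\ell=1$, and to $1/2>\rho$ if $\ell\ge2$. Hence \eqref{eq:setup} always implies $\delta_\ell(H)>\Psi(n,rs)$.

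\subsection{The space barrier}
\begin{lem}\label{lem:space}
$H$ is not space-like.
\end{lem}

\begin{proof}
Suppose it is. Lemma~\ref{lem:colors} gives a core $G$ and a partition $A=A_1\cup\dots\cup A_r$ such that the edges of $G$ meeting $A_i$ have color $i$. By Lemma~\ref{lem:extend}, some perfect matching of $H$ has $|A_i|+o(n)$ edges of each color $i$. So $|A_i|=N/r+o(n)$.

Apply Lemma~\ref{lem:spaceext}(a) with $t=rs$. We obtain a matching $M$ in $H-A'$ with $|M|+|A'|=rs+1$. If $M$ has $c_i$ edges of color $i$, then $c_i+|A_i\cap A'|\ge s+1$ for some $i$. Lemma~\ref{lem:spaceext}(b), with $R=A'\setminus A_i$, extends $M$ to a perfect matching with at least $s+1$ edges of color $i$. This contradicts \eqref{eq:setup}.
\end{proof}

\subsection{The parity barrier}
\begin{lem}\label{lem:parity}
$H$ is not parity-like.
\end{lem}

\begin{proof}
Suppose it is, and let $G$ be a core in which each type has one color. By Lemma~\ref{lem:extend}, every positive solution of \eqref{eq:y} gives total weight $1/r$ to the types of each color. If $i-2,i,i+2\in I$, we can add a small multiple of $(1,-2,1)$ to their weights, so these three types have the same color. If $|I|\ge3$, it follows that all types have the same color, which is impossible. So $|I|=2$, $r=2$, and both weights are $1/2$. Then $I=\{k/2-1,k/2+1\}$ and $\min I\le1$, which give $k=4$ and $I=\{1,3\}$.

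Since $\rho<1/2$, we are in case (E3). Put $q=3N-2s-1$ and $t=n-2q=4s-2N+2$. The degree condition says that
\begin{equation}\label{eq:non}
\text{every $\ell$-set lies in fewer than $(q-1)^{4-\ell}$ non-edges.}
\end{equation}
Say that type $3$ is red and type $1$ is blue in $G$, and take $Z$ from Lemma~\ref{lem:complete}. Each $z\in Z$ lies in $\Omega(n^3)$ edges whose other vertices are outside $Z$. Reassign $z$ to $A$ or $B$ so that at least half of them have odd type. This does not affect $G-Z$. Let $F$ be the family of edges of $H$ of even type. By Lemma~\ref{lem:complete}, a small matching $M$ that covers $Z$ extends by edges of $G$ to a perfect matching provided that
\begin{equation}\label{eq:par}
|A\setminus V(M)|\equiv N-|M|\pmod2,\quad\text{or equivalently}\quad |M\cap F|\equiv|A|-N\pmod 2.
\end{equation}

\emph{Step 1: $\nu(F)\le t$.}
Let $\chi$ indicate red, and put $\gamma(e)=2\chi(e)+1-|e\cap A|$. This number vanishes on $G-Z$ and is odd exactly on $F$. A perfect matching obtained from $M$ as above has $\frac12(|A|-N+\gamma(M))$ red edges, where $\gamma(M)=\sum_{e\in M}\gamma(e)$.

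Suppose that $e_1,\dots,e_{t+1}$ are disjoint edges of $F$. Choose disjoint edges $e'_z\ni z$ of odd type, for $z\in Z$, such that $e'_z\setminus\{z\}$ avoids $Z$ and all $e_i$. For $J\subseteq\{1,\dots,t+1\}$, let $M_J$ consist of the $e_i$ with $i\in J$, together with the $e'_z$ for the vertices $z$ not covered by them. Then $\gamma(M_J)=\gamma(M_\emptyset)+\sum_{i\in J}d_i$ for certain odd integers $d_i$.

Start with $J=\{i:d_i<0\}$, and change the membership of each index once. This gives $t+2$ strictly increasing values of $\gamma(M_J)$, and the parity of $|J|$ alternates. Half of these matchings satisfy \eqref{eq:par}. So perfect matchings of $H$ realize $2s-N+2$ different numbers of red edges. But $[N-s,s]$ contains only $2s-N+1$ integers. This proves Step 1.

\emph{Step 2: counting non-edges.}
Take $X$ from Lemma~\ref{lem:heavy}, applied to $F$ with $\tau=t$. Put $u=t-|X|\ge0$, $A'=A\setminus X$, $B'=B\setminus X$, $a=|A'|$ and $b=|B'|$. Then $a+b=2q+u$. By symmetry assume $a\le b$.

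If $\ell=3$, some triple with two vertices in $A'$ and one in $B'$ has degree at most $u\cdot o(1)$ in $F-X$. It lies in at least $b-1-u\cdot o(1)\ge q-1$ non-edges, contrary to \eqref{eq:non}.

So $\ell=2$. For a pair inside $A'$, a pair inside $B'$, and a pair meeting both, the numbers of $4$-subsets of $A'\cup B'$ of even type through it are
\[
P_A=\binom{a-2}2+\binom b2,\qquad P_B=\binom a2+\binom{b-2}2,\qquad P_{AB}=(a-1)(b-1).
\]
For some pair of each kind, at most $u\cdot o(n)$ of these sets are edges. Also,
\[
\frac{P_A+P_B+2P_{AB}}4=(q-1)^2+q\Big(u-\frac12\Big)+\frac{u^2-5u+4}4 .
\]
Thus \eqref{eq:non} forces $u=0$. Then $F-X$ is empty and $|X|=t\ge2$. Now $P_{AB}<(q-1)^2$, so $a=q-d$ and $b=q+d$ with $d\ge1$. Hence
\[
(q-1)^2-P_A=q-2-d^2-2d\le a-2.
\]
It follows that every pair in $A'$ lies in at most $a-3$ non-edges besides those counted by $P_A$.

\emph{Step 3: the unbalanced case.}
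Add at most one vertex of $X$ to $A'$ to get a set $A''$ with $|A''|\equiv N\pmod2$. Since $q-1\equiv N\pmod 2$, we have $|A''|\le q-1$. For $v\in X\cup Z$, a \emph{candidate} is a $4$-set through $v$ that has exactly three vertices in $A''$ and avoids $X\setminus\{v\}$. Every pair $L\subseteq A'\setminus\{v\}$ lies in at least $a-2$ candidates for $v$, none of which is counted by $P_A$. So some candidate for $v$ is an edge.

Two vertices $v,v'\notin L$ share at most one candidate through $L$. Therefore at least $2(a-2)-1-(a-3)=a-2$ of their candidates through $L$ are edges. Summing over $L$, we see that all vertices of $X\cup Z$, with at most one exception, have $\Omega(n^3)$ candidates that are edges.

Cover the exceptional vertex first and the others greedily. This gives a small matching $M$ of candidates that covers $X\cup Z$. As $|A\setminus V(M)|=|A''|-3|M|$, it satisfies \eqref{eq:par}. Every edge of the resulting perfect matching has one or three vertices in $A''$. Those with one vertex belong to $G-Z$ and have the same color, and there are $(3N-|A''|)/2\ge s+1$ of them. This contradicts \eqref{eq:setup}.
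\end{proof}

\subsection{Two consecutive types}
We now identify the only remaining structure. For $\ell\ge2$ the relative degree may be slightly below $1/2$, so two vertices need not be linked. We instead define vertex weights along paths of linked pairs. A related use of weights, for Hamilton cycles at relative degree above $1/2$, appears in \cite[Lemma 3.4]{Sun}.

\begin{lem}\label{lem:layers}
Every small matching of $H$ extends to a perfect matching, and we are in case (E1) or (E2). Moreover, there are a small set $W$ and a set $A$ of size $(j-1/r)N+o(n)$ such that, in $H-W$, the edges of one color have type $j-1$ and all other edges have type $j$.
\end{lem}

\begin{proof}
Small matchings extend by Lemmas~\ref{lem:stab}, \ref{lem:space} and~\ref{lem:parity}. By Lemma~\ref{lem:switch}, there is a small set $W$ such that $G=H-W$ is switcher-free and has a perfect matching. This matching has $N/r+o(n)$ edges of each color. In particular, the size of $A$ will follow from the assertion about types.

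Let $\ell=1$. By Lemma~\ref{lem:pattern}(a), $G$ follows a pattern, and its perfect matching shows that $|V_i|=(a_i+\sigma/r)N+o(n)$. The value of the pattern is therefore at least $\lim\Delta(n,s)/\binom n{k-1}=\max\{\rho,g_r(k)\}$. Parts (b) and (c) of the same lemma finish this case.

Now let $\ell\ge2$. Every vertex and every pair has relative degree at least $1/2-o(1)$ in $G$. So the graph $\Gamma$ of linked pairs has no independent set of size three.

We claim that $\Gamma$ remains connected after deleting any set of at most $K$ vertices. Otherwise, the remaining vertices split into nonempty sets $A,B$ with no linked pair between them. For $u\in A$ and $v\in B$, the families $N_G(u)$ and $N_G(v)$ are then complementary up to $o(n^{k-1})$ sets, and each has density $1/2+o(1)$. In particular, $\rho<1/2$. For a $k$-set $e$, put $\varphi(e)=\mathbf 1_{e\in G}+|e\cap A|\pmod2$. If $u,v$ lie in different parts, then $\varphi(uT)=\varphi(vT)$ for almost all $T$. Comparing with a vertex of the other part gives the same for $u,v$ in one part. By replacing the vertices of a random $k$-set one at a time, we find that $\varphi$ takes one value on almost all $k$-sets. So $G$ differs in $o(n^k)$ sets from the family of all sets of even type, or of all sets of odd type. These families have densities $\frac12(1\pm(1-2|A|/n)^k)+o(1)$, whence $|A|=n/2+o(n)$. This contradicts Lemma~\ref{lem:parity} and proves the claim.

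Fix a color, with its functions $\chi$ and $\partial$. An induced cycle $v_0v_1\dots v_h$ of $\Gamma$, with $v_h=v_0$, has length at most five. Choose disjoint sets $T_i\in N_G(v_{i-1})\cap N_G(v_i)$ that avoid it. Comparing the matchings $\{v_{i-1}T_i\}$ and $\{v_iT_i\}$ gives $\sum_i\partial(v_{i-1},v_i)=0$. Splitting along chords gives the same for all cycles. Hence there is $w:V(G)\to\mathbb Z$ with $\partial(u,v)=w(u)-w(v)$ for all linked $u,v$. We write $w(e)=\sum_{v\in e}w(v)$.

Let $e,e'\in G$. Induced paths of $\Gamma$ have length at most three. By the claim, we can therefore join the vertices of $e\setminus e'$ to those of $e'\setminus e$ by disjoint paths of length at most three whose interiors avoid $e\cup e'$. For each step $uv$ of these paths, choose a common neighbor $T$ on new vertices. The edge $e'$ with all the $uT$, and the edge $e$ with all the $vT$, form two matchings on the same set of at most $3k^2+k\le K$ vertices. Thus
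\begin{equation}\label{eq:w}
\chi(e)-\chi(e')=w(e)-w(e').
\end{equation}

Since $\Gamma$ has diameter at most three and $|\partial|\le1$, the function $w$ takes at most four values. Move to $W$ every vertex whose value is taken only once. If three values remain, take a pair of vertices of each value. The weights of these three pairs differ by at least two, so by \eqref{eq:w} no $(k-2)$-set extends two of them to edges. This contradicts their degrees. So at most two values remain. As $\chi$ is not constant on $G$, \eqref{eq:w} shows that there are exactly two and that they are consecutive. Let $A$ be the class of the smaller value. Then $\chi(e)+|e\cap A|$ is a constant $j$ on $G$, with $1\le j\le k$. The perfect matching gives $|A|/n\to p:=(j-1/r)/k\in(0,1)$.

It remains to identify the parameters. Let $Y\sim\mathrm{Bin}(k-2,p)$. The degrees of a pair inside $A$ and a pair outside $A$ give
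\[
\Pr(Y\in\{j-3,j-2\})\ge\tfrac12\quad\text{and}\quad\Pr(Y\in\{j-1,j\})\ge\tfrac12 .
\]
Both must be equalities. Since $Y$ takes all values $0,\dots,k-2$, we get $j\in\{2,3\}$ and $k\in\{j+1,j+2\}$. If $k=4$, then $p^2=1/2$ or $(1-p)^2=1/2$, which is impossible for rational $p$. So $(k,j)$ is $(3,2)$ or $(5,3)$. In both cases $p=1/2$, and hence $r=2$. Finally, if $k=5$, a triple in $A$ has relative degree at most $1/4+o(1)$, so $\ell=2$. We are therefore in case (E2).
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:ell}}
The formula in Theorem~\ref{thm:main} is $\Delta(n,s)$, which is at least $m_1(k,n)-1$ by \eqref{eq:dirac} and Lemma~\ref{lem:pattern}(b). So both theorems assert that $D^\ell_{k,r}(n,s)=\max\{m_\ell(k,n)-1,\Delta(n,s)\}$. Proposition~\ref{prop:lower} gives the lower bound. If the upper bound fails for every $\varepsilon>0$ and arbitrarily large $n$, then there is a sequence satisfying \eqref{eq:setup}.

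Take $W$, $A$ and $j$ from Lemma~\ref{lem:layers}, and add all of $W$ to $A$. Put
\[
p=\frac{j-1/r}{k},\qquad t=|A|-(jN-s)=o(n),\qquad F=\{e\in H:|e\cap A|>j\}.
\]
We claim that every small matching $M\subseteq F$ satisfies
\begin{equation}\label{eq:excess}
\sum_{e\in M}(|e\cap A|-j)\le t.
\end{equation}
The proportion of $(k-1)$-sets with at most $j-2$ vertices in $A$ is $0$ in case (E1). In case (E2) it tends to $1/4$, $125/512$ or $5/16$, for $k=3,4,5$ respectively. These numbers are less than $1/2$, so every vertex of $W$ lies in $\Omega(n^{k-1})$ edges of type at least $j$. Extend $M$ by such edges until it covers $W$, and then extend it to a perfect matching. The edges added in the last step have type $j-1$ or $j$. Counting the vertices of $A$ shows that at least
\[
jN-|A|+\sum_{e\in M}(|e\cap A|-j)=s-t+\sum_{e\in M}(|e\cap A|-j)
\]
of them have type $j-1$. These edges have the same color, which proves \eqref{eq:excess}. In particular, $t\ge0$ and $\nu(F)\le t$.

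Let $X$ be the set of vertices of $A$ whose degree in $F$ exceeds $ktn^{k-2}$. Put
\[
A'=A\setminus X,\qquad t'=t-|X|,\qquad F'=\{e\in H:|e\cap A'|>j\}\subseteq F.
\]
Lemma~\ref{lem:heavy} gives $t'\ge0$. We also have $\nu(F')\le t'$. Indeed, suppose that $F'$ has a matching of size $t'+1$. Each of its edges satisfies $|e\cap A|-j\ge1+|e\cap X|$. As in the proof of Lemma~\ref{lem:heavy}, we can add a separate edge of $F$ through each uncovered vertex of $X$. The sum in \eqref{eq:excess} is then at least $t'+1+|X|=t+1$, a contradiction.

Apply Lemma~\ref{lem:heavy} to $F'$, with $t'$ in place of $t$ and with $\tau=t$. We obtain a set $X'$ with $|X'|\le t'$ and an $\ell$-set $L\subseteq A'$ with $d_{F'-X'}(L)\le t'\cdot o(n^{k-\ell-1})$. Since $F'\subseteq F$, the choice of $X$ gives $X'\cap A'=\emptyset$.

Let $Y\sim\mathrm{Bin}(k-\ell-1,p)$, and put $\alpha=\Pr(Y>j-\ell)$ and $\beta=\Pr(Y=j-\ell)$. At most $\Phi_j(|A'|)$ edges through $L$ lie outside $F'$. For each $x\in X'$, at most $(\alpha+o(1))\binom n{k-\ell-1}$ edges of $F'$ contain $xL$, because $x\notin A'$. Hence
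\begin{equation}\label{eq:up}
d_H(L)\le\Phi_j(|A'|)+t'(\alpha+o(1))\binom n{k-\ell-1}.
\end{equation}
On the other hand, for $a=pn+o(n)$ we have
\[
\Phi_j(a)-\Phi_j(a+1)=\binom{a-\ell}{j-\ell}\binom{n-a-1}{k-j-1}=(\beta+o(1))\binom n{k-\ell-1}.
\]
Since $|A'|-t'=jN-s$, the degree condition gives
\begin{equation}\label{eq:down}
d_H(L)>\Phi_j(jN-s)=\Phi_j(|A'|)+t'(\beta+o(1))\binom n{k-\ell-1}.
\end{equation}
In case (E1), $\beta=(1-p)^{k-2}>g_r(k)>1/2$, so $\alpha<\beta$. In the four cases of (E2), in the order listed, $(\alpha,\beta)$ equals
\[
\Big(0,\frac12\Big),\qquad\Big(\frac9{64},\frac{30}{64}\Big),\qquad(0,1),\qquad\Big(\frac14,\frac12\Big).
\]
Thus $\alpha<\beta$ in every case. So \eqref{eq:up} contradicts \eqref{eq:down}, also when $t'=0$. \qed

\section{Proof of Theorem~\ref{thm:many}}
The lower bound is in Proposition~\ref{prop:lower}. Suppose that the upper bound fails for arbitrarily large $C$. Then, for some fixed $\ell\le k-2$, there is a sequence of $r$-edge-colored $k$-graphs $H$ with
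\[
\frac{n-rs}{s}\to\infty,\qquad \delta_\ell(H)>\max\{m_\ell(k,n)-1,\Psi(n,rs)\},
\]
in which no perfect matching has more than $s$ edges of one color. Here $r$ may depend on $n$, and we use only the lemmas of Section~2. Note that $s=o(n)$. Also $rs\ge N$, because $H$ has a perfect matching.

By Lemma~\ref{lem:mono}, $H$ has a monochromatic matching of size $s+1$. This small matching does not extend to a perfect matching. So $H$ is space-like or parity-like by Lemma~\ref{lem:stab}, and \eqref{eq:dirac} gives
\begin{equation}\label{eq:rs}
\Psi(n,rs)<\delta_\ell(H)\le(f+o(1))\binom n{k-\ell}.
\end{equation}
Let $G$ be a core of $H$.

Suppose first that $H$ is parity-like. Then $f=1/2$, and since $k-\ell\ge2$, \eqref{eq:rs} gives $rs\le(1-2^{-1/2}+o(1))n<0.3n$. Take $M_0$ from Lemma~\ref{lem:extend}. Every small matching of $G-V(M_0)$ extends to a perfect matching of $H$, so each color class of $G-V(M_0)$ has matching number at most $s$. Apply Lemma~\ref{lem:heavy} to each class with $t=\tau=s$, and let $X$ be the union of the resulting sets. Then $|X|<0.3n$, and at most $k^2rs^2n^{k-2}=o(n^k)$ edges of $G-V(M_0)$ avoid $X$. But $A\setminus X$ and $B\setminus X$ both have linear size, so $\Omega(n^k)$ edges avoid $X$, a contradiction.

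Suppose now that $H$ is space-like. Then \eqref{eq:rs} gives $rs=N+o(n)$. Take $Z$ and $A'$ from Lemma~\ref{lem:spaceext}, together with a matching $M$ of size $rs+1-|A'|$ in $H-A'$. Let $M$ have $c_i$ edges of color $i$, and put $G'=G-(Z\cup V(M))$. By Lemma~\ref{lem:spaceext}(b) with $R=A'$, the union of $M$ with any small matching of $G'$ extends to a perfect matching. Hence $c_i\le s$, and the $i$th color class of $G'$ has matching number at most $s-c_i$.

Apply Lemma~\ref{lem:heavy} to each class with $t=s-c_i$ and $\tau=s$, and let $X$ be the union of the resulting sets. Since $\sum_i(s-c_i)=|A'|-1$, we get $|X|<|A'|$ and
\[
|G'-X|\le k^2s\,(|A'|-1-|X|)\,n^{k-2}\le|A'\setminus X|\cdot o(n^{k-1}).
\]
However, $|B\setminus X|\ge(k-2)N$. By the first property in Lemma~\ref{lem:complete}, every vertex of the nonempty set $A'\setminus X$ therefore has degree $\Omega(n^{k-1})$ in $G'-X$. This contradiction completes the proof. \qed

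\section{Concluding remarks}
We have solved Problem~\ref{prob} near the threshold for all $k\ge3$, $\ell$ and $r$, and in almost its whole range when $r$ is large and $\ell\le k-2$.

\begin{itemize}
\item Let $\ell=1$ and fix $\rho<\alpha<1$. If $r$ is large in terms of $k$ and $\alpha$, Theorem~\ref{thm:many} shows that relative minimum vertex degree $\alpha$ guarantees a perfect matching with
\[
\big(1-(1-\alpha)^{1/(k-1)}\big)\frac nr+O(1)
\]
edges of one color, and no more. By Theorem~\ref{thm:main}, the same holds for every non-exceptional $(k,1,r)$ when $\alpha$ is close to $\rho$.
\item Our proofs give no explicit values of $\varepsilon$ or $C$. For small $r$, they do not determine $D^\ell_{k,r}(n,s)$ when $s$ is far from $N/r$. Other constructions must take over as $s$ approaches $n/(r+k-1)$ in the non-exceptional cases, since $\Psi(n,rs)$ then has relative value bounded away from $1$.
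\item The assumption $\ell\le k-2$ in Theorem~\ref{thm:many} is used only to keep $rs$ away from $n/2$ in the parity-like case. We leave open whether the formula also holds for $\ell=k-1$ and $rs=n/2+o(n)$.
\end{itemize}

\appendix
\section{Proof of Lemma~\ref{lem:pattern}(c)}
First let $r\ge3$, so that $(k,r)\in\{(3,3),(3,4),(4,3)\}$ and $g_r(k)\ge9/16$. The pattern $((0,\dots,0,k-1),+1)$ has the required form, with $A=V_1\cup\dots\cup V_{r-1}$. Up to symmetry there are eight other patterns. The table gives the limiting relative degree of a vertex of $V_1$ in each, and every entry is less than $9/16$.
\[
\begin{array}{c|cccc}
\mathbf a\ \ (\sigma=+1)&(0,1,1)&(0,0,1,1)&(0,1,2)&(1,1,1)\\
\text{degree}&32/81&25/72&49/144&4/9\\ \hline
\mathbf a\ \ (\sigma=-1)&(1,1,2)&(1,1,1,1)&(1,1,3)&(1,2,2)\\
\text{degree}&5/9&3/8&14/27&125/288
\end{array}
\]

Now let $r=2$. In any pattern, the two colors have types $i-1$ and $i$ with respect to a part $A$ of relative size $(2i-1)/(2k)$. By exchanging the parts, we may assume $1\le i\le(k+1)/2$. We must show that the value is less than $g_2(k)$ when $i\ne j$. For $k=3,4$ we have $j=2$, and $i=1$ gives $25/36<3/4$ and $343/512<175/256$ respectively.

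Let $5\le k\le16$, so that $j=1$. We have $g_2(5)>0.656$, $g_2(6)>0.647$, and $g_2(k)>0.621$ throughout this range (see \cite[Table 1]{LMX}). If $i=2$, a vertex of $A$ has limiting relative degree
\[
\psi_k=\Big(1-\frac3{2k}\Big)^{k-2}\Big(\frac52-\frac3k\Big).
\]
For $h\ge1$, the coefficient of $k^{-h}$ in the expansion of $\log\psi_k$ is $\frac1h\big[(\frac32)^h(\frac12+\frac3{2h+2})-(\frac65)^h\big]>0$. So $\psi_k$ decreases with $k$. It now suffices to note that $\psi_5<0.652$, $\psi_6<0.633$ and $\psi_7<0.621$.

If $i\ge3$, we bound the value by the edge density. For $k=5$ this is $5/8$. In general it is at most $\theta(i-1,k-i+1)+\theta(i,k-i)$, where
\[
\theta(x,y)=\max_{0\le p\le1}\binom{x+y}{x}p^x(1-p)^y=\binom{x+y}x\frac{x^xy^y}{(x+y)^{x+y}}.
\]
The function $\theta$ is symmetric. It decreases in each variable, because
\[
\frac{\theta(x,y+1)}{\theta(x,y)}=\frac{(1+1/y)^y}{(1+1/(x+y))^{x+y}}<1.
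\]
For $k=6$ the bound is $\theta(2,4)+\theta(3,3)<0.642$. For $k\ge7$ it is at most $\theta(2,5)+\theta(3,4)<0.613$ if $i=3$, and at most $2\theta(3,4)<0.588$ if $i\ge4$. \qed

\end{document}
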